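# The size of the greedy independent set in $G(n,p)$: uniform sharp asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be the size of the independent set found by the greedy algorithm on $G(n,p)$. For $p=c/n$, the large deviation probabilities of $S$ were known up to a factor $e^{o(n)}$. We give a closed formula for $\mathbf P(S=k)$ with relative error $O(p+1/n)$, uniformly over all $1\le k<n$ and all small $p$. We also give a closed formula for both tails with relative error $O(p+1/(n^2p))$, again for all $k$. This determines the exact prefactor in Kolesnik's theorem and extends it to moderate and extreme deviations and to vanishing or diverging average degree. We deduce sharp asymptotics in $G(n,M)$, where the rate function is strictly larger.

## 1. Introduction

The greedy algorithm scans the vertices in random order and accepts each vertex that has no accepted neighbour. Let $S$ be the number of accepted vertices. By symmetry of the random graph, we may take the order to be $1,\dots,n$.

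### 1.1 Previous results

Put
$$\phi(x)=\frac{e^x-1}{x}=\int_0^1e^{xt}\,dt,\qquad L=\log\phi .$$
For $c>0$ and $0<s<1$, define $x,a,b$ and $I_c(s)$ by
$$e^{cs}=1+c\,\phi(x),\qquad a=\frac{c}{c-x},\qquad b=ae^x,\qquad I_c(s)=-\log a-\frac1c\int_a^b\frac{\log t}{1-t}\,dt. \tag{1}$$
The first equation says $\phi(x)=s\phi(cs)$. It has a unique solution, and $x<cs$.

Let $p=c/n$ with $c$ fixed. Pittel [P] showed that $S/n\to s_c=\log(1+c)/c$ and proved exponential tail bounds. A central limit theorem is in [BJS]. Bermolen, Goicoechea, Jonckheere and Mordecki [BGJM] proved a large deviation principle. Kolesnik [K, Theorem 1] found the closed form (1) of the rate function and showed that Pittel's exponent is sharp. If $k/n\to s$, then
$$\mathbf P(S\ge k)=e^{-nI_c(s)+o(n)}\quad(s>s_c),\qquad \mathbf P(S\le k)=e^{-nI_c(s)+o(n)}\quad(s<s_c). \tag{2}$$
Our $a,b$ are his $a_s,b_s$.

Later, [BGJ] treated bounded-degree configuration models, again up to a factor $e^{o(n)}$. For constant $p$, the variable $S$ is the state of the approximate counting chain analysed by Flajolet [F]. To my knowledge, (2) is the most precise large deviation estimate known for $S$ in the sparse case.

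### 1.2 New results

Write
$$q=1-p=e^{-h},\qquad \gamma=nh,\qquad k_0=\frac{\log(1+\gamma)}{h},\qquad N=\frac{n\gamma}{2(1+\gamma)^2}.$$
For real $k\in(0,n)$, take $x,a,b$ from (1) with $(c,s)=(\gamma,k/n)$, and set
$$J(k)=nI_\gamma(k/n),\qquad Q(k)=n(\gamma-x)\phi'(x)\,q^{2k},\qquad \lambda(k)=\log b .$$
Let $\omega(j)=j!\big/\big(\sqrt{2\pi j}\,(j/e)^j\big)=1+O(1/j)$.

**Theorem 1.** There are absolute constants $C,\varepsilon>0$ such that, whenever $p+1/n\le\varepsilon$ and $1\le k\le n-1$,
$$\mathbf P(S=k)=\frac{e^{-J(k)}}{\omega(k)\,\omega(n-k)\sqrt{2\pi Q(k)}}\,(1+\delta),\qquad |\delta|\le C\Big(p+\frac1n\Big).$$

The remaining value is $\mathbf P(S=n)=q^{\binom n2}$.

Let $P_k$ denote $\mathbf P(S\ge k)$ if $k>k_0$, and $\mathbf P(S\le k)$ if $k<k_0$. Let $\bar\Phi$ be the upper tail of the standard normal law.

**Theorem 2.** Suppose that $N$ exceeds a suitable absolute constant. For $1\le k\le n-1$, put $r=\sqrt{2J(k)}$ and $u=(1-e^{-|\lambda(k)|})\sqrt{Q(k)}$. Then
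$$P_k=\frac{1+O(1/N)}{\omega(k)\,\omega(n-k)}\left[\bar\Phi(r)+\frac{e^{-r^2/2}}{\sqrt{2\pi}}\Big(\frac1u-\frac1r\Big)\right],$$
with an absolute implied constant. If $k=k_0$, this holds for either tail, with the corresponding one-sided limit of the bracket.

For $p\le 1/2$, the quantity $1/N$ has order $p+1/(n^2p)$. So Theorem 2 is an asymptotic formula throughout $n^{-2}\ll p\ll1$. For $p=c/n$, both theorems have relative error $O(1/n)$ for every $k$. In particular, (2) sharpens as follows.

**Corollary 3.** Let $p=c/n$ and $s=k/n$, and take $x,a,b$ from (1). Uniformly for $(c,s)$ in compact subsets of $(0,\infty)\times(0,1)$,
$$\mathbf P(S=k)=\frac{A(c,s)}{\sqrt n}\,e^{-nI_c(s)}\big(1+O(1/n)\big),$$
where
$$A(c,s)=\frac{\exp\{cs+\frac c2(I_c(s)+\log a-s\log b)\}}{\sqrt{2\pi(c-x)\phi'(x)}}.$$
Suppose also that $s$ stays away from $s_c$. For $s>s_c$, the same formula gives $\mathbf P(S\ge k)$ with $A$ replaced by $Ab/(b-1)$. For $s<s_c$, it gives $\mathbf P(S\le k)$ with $A$ replaced by $A/(1-b)$.

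The next corollary concerns two regimes outside the scope of (2).

**Corollary 4.**

(i) *Moderate deviations.* If $N\to\infty$ and $|k-k_0|=o(N)$, then
$$P_k=\bar\Phi(r)\Big(1+O\Big(\frac{1+r}{\sqrt N}\Big)\Big),\qquad r=\frac{|k-k_0|}{\sqrt N}\Big(1+O\Big(\frac{|k-k_0|}{N}\Big)\Big).$$

(ii) *Diverging degree.* If $p\to0$, $np\to\infty$ and $kh-\log(np)\to y\in\mathbb R\setminus\{0\}$, then
$$p\log P_k\to-\int_0^yL^{-1}(t)\,dt .$$

Finally, consider the uniform random graph $G(n,M)$ with $M$ edges. There $S=k$ is impossible unless $M\ge n-k$. Define
$$F_s(t)=\frac{e^t}{2}-I_{e^t}(s),\qquad \tilde I_d(s)=\sup_{c>0}\Big\{I_c(s)-\tfrac12\big(c-d+d\log(d/c)\big)\Big\}.$$

**Theorem 5.** Let $s=k/n$ and $d=2M/n$. Suppose that $(s,d)$ converges to a point of $\{0<s<1,\ d>2(1-s)\}$. Then the supremum is attained at a unique $c$, and in $G(n,M)$,
$$\mathbf P(S=k)\sim A(c,s)\sqrt{\frac{d}{2nF_s''(\log c)}}\;\exp\Big\{-n\tilde I_d(s)+\frac{(c-d)^2}{4}-\frac{c-d}{2}\Big\}.$$
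Moreover, $\tilde I_d(s)>I_d(s)$ whenever $s\ne s_d$.

### 1.3 Method and conventions

The starting point is an exact formula, Proposition 6, in terms of a sum of independent variables on $[0,1]$. It is a $q$-analogue of a known identity: the Stirling number of the second kind equals $\binom nk\mathbf E(V_1+\dots+V_k)^{n-k}$ with $V_i$ independent and uniform (see [AL]).

Theorem 1 is likewise a $q$-analogue of Temme's uniform approximation of Stirling numbers [T]; see also [CHH]. We use exponential tilting as in Bahadur and Rao [BR]. The form of Theorem 2 is that of the Lugannani–Rice approximation [LR]. None of these results is used in the proofs.

In Sections 4–6, the constants in $O(\cdot)$, $\lesssim$ and $\asymp$ are absolute. The letter $\epsilon$ denotes a small positive absolute constant that may change from line to line. We put $\eta=h+1/n$ and assume that it is small.

## 2. The rate function

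The functions in (1) are smooth in $(c,s)$. Since $x=c(a-1)/a$, we have
$$1+(a-1)e^{cs}=a+ax\phi(x)=b .$$
The substitution $t=1+(a-1)e^y$ therefore gives
$$cI_c(s)=-c\log a+\int_0^{cs}\log\big(1+(a-1)e^y\big)\,dy .$$
The partial derivative of the right side in $a$ is $-c/a+\log(b/a)/(a-1)=0$. This extends to $a=1$ by continuity. Hence
$$\partial_sI=\log b,\qquad c\,\partial_cI=s\log b-\log a-I. \tag{3}$$

Fix $c$. As $s$ increases from $0$ to $1$, $x$ increases from $-\infty$ to $c$, and $\lambda=\log b=x+\log a$ increases from $-\infty$ to $\infty$. The numbers $x$, $\log a$ and $\lambda$ have the same sign. They vanish at $s=s_c$, as does $I$. Since $d\log a=(a/c)\,dx$,
$$\frac{dx}{d\lambda}=\frac{c}{c+a},\qquad \frac{d\log a}{d\lambda}=\frac{a}{c+a}. \tag{4}$$
In particular $J'=\lambda$, the function $J$ is convex, and $J(k_0)=J'(k_0)=0$.

## 3. An exact formula

Let $U_t$ have density $e^{ty}/\phi(t)$ on $[0,1]$. The summands in all sums of such variables below are independent.

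**Proposition 6.** Let $1\le k\le n$ and $W=\sum_{j=1}^kU_{-jh}$. Then
$$\mathbf P(S=k)=\binom nk q^{\binom k2}\,\mathbf E\big(1-q^{W}\big)^{n-k}. \tag{5}$$

*Proof.* If $k$ vertices have been accepted, the next vertex is accepted with probability $q^k$. Thus $\pi_n(k)=\mathbf P(S=k)$ is determined by $\pi_0(k)=\mathbf 1_{k=0}$ and
$$\pi_{n+1}(k)-\pi_n(k)=-q^k\pi_n(k)+q^{k-1}\pi_n(k-1).$$
Use Pascal's rule and its analogue $\binom{i+1}{k}_q=q^k\binom ik_q+\binom i{k-1}_q$ for Gaussian binomials. They show that the solution is
$$\pi_n(k)=q^{\binom k2}\sum_i(-1)^{i-k}\binom ni\binom ik_q .$$
(This is Carlitz's formula for $q$-Stirling numbers; see [CER].)

On the other hand, for integers $l\ge0$,
$$\mathbf Eq^{lW}=\prod_{j=1}^k\frac{j}{j+l}\cdot\frac{1-q^{j+l}}{1-q^j}=\binom{k+l}{k}^{-1}\binom{k+l}{k}_q .$$
Expand $(1-q^W)^{n-k}$ and use $\binom nk\binom{n-k}{l}=\binom n{k+l}\binom{k+l}k$. The right side of (5) becomes the sum above, with $i=k+l$. ∎

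## 4. A local limit lemma

Say that $\pm U_t$ is *admissible with scale* $\ell(t)=1/(1+|t|)$. An exponential variable of mean $\ell$, or its negative, is *admissible with scale* $\ell$. Every admissible $Z$ with scale $\ell$ satisfies
$$\operatorname{Var}Z\asymp\ell^2,\qquad \mathbf E|Z-\mathbf EZ|^4\lesssim\ell^4,\qquad |\mathbf Ee^{i\xi Z}|\le(1+\epsilon\ell^2\xi^2)^{-1/2}. \tag{6}$$

To see this, note that $1-U_t$ has the law of $U_{-t}$. So it suffices to treat exponential variables and $U_t$ with $t\le0$. In these cases $Z/\ell$ has a nonincreasing density on $[0,\infty)$, which is $\lesssim e^{-y/2}$ everywhere and $\gtrsim1$ on $[0,1]$. This gives the moment bounds. The characteristic function of $Z/\ell$ is $O(1/|\xi|)$, because the density has bounded variation. Its modulus is at most $1-\epsilon\min(\xi^2,1)$, because the law dominates a fixed multiple of the uniform law. These two facts give the last bound.

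The cumulants of $U_t$ are the derivatives of $L$ at $t$. Hence
$$0<L'<1,\qquad \int_{\mathbb R}L''=1,\qquad L''(t)\asymp\ell(t)^2,\qquad |L'''(t)|\lesssim\ell(t)^3. \tag{7}$$

**Lemma 7.** Let $Z$ be a sum of independent admissible variables with scales at most $\ell$. Put $\sigma^2=\operatorname{Var}Z$ and $\delta=\ell^2/\sigma^2$. If $\delta$ is small and $y=\mathbf EZ+O(\ell)$, then the density of $Z$ satisfies
$$f_Z(y)=\frac{1+O(\delta)}{\sqrt{2\pi\sigma^2}}.$$

*Proof.* Let $\chi$ be the characteristic function of $(Z-y)/\sigma$. For $|\xi|\le\epsilon/\sqrt\delta$, (6) gives
$$\log\chi(\xi)=i\mu\xi-\xi^2/2-i\kappa_3\xi^3/6+O(\delta\xi^4),\qquad \mu,\kappa_3=O(\sqrt\delta).$$
For small $\epsilon$ the error term is at most $\xi^2/4$. So in this range
$$\operatorname{Re}\chi(\xi)=e^{-\xi^2/2}+O\big(\delta(\xi^2+\xi^6)e^{-\xi^2/4}\big).$$
For a scale $\ell_j\le\ell$ and $t\ge0$, we have $1+t\ell_j^2\ge(1+t\ell^2)^{\ell_j^2/\ell^2}$. Since $\sum\ell_j^2\asymp\sigma^2$, (6) yields
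$$|\chi(\xi)|\le(1+\epsilon\delta\xi^2)^{-\epsilon/\delta}.$$
The integral of this bound over $|\xi|>\epsilon/\sqrt\delta$ is $O(\delta)$. Fourier inversion completes the proof. ∎

## 5. Proof of Theorem 1

### 5.1 The saddle point

Put $s=k/n$, $m=n-k$, $\tau=kh$ and
$$\theta=\tau-x>0,\qquad w=\frac1h\log\frac{\gamma-x}{\theta}.$$
Note that $\gamma-x=\theta+mh$ and $\phi(-x)=e^{-x}\phi(x)$. By (1),
$$e^\theta-1=(\gamma-x)\phi(-x). \tag{8}$$
Thus $hw=L(\theta)-L(-x)$, and so
$$w=\int_0^kL'(\theta-hy)\,dy=\int_0^m\frac{dy}{\theta+hy}. \tag{9}$$
Define
$$v_1=\int_0^kL''(\theta-hy)\,dy,\qquad v_2=\int_0^m\frac{dy}{(\theta+hy)^2}=\frac{m}{\theta(\gamma-x)},\qquad v=v_1+v_2 .$$
We have the identities
$$L'(\theta)+\frac1\theta=1+\frac1{e^\theta-1},\qquad 1-L'(-x)=L'(x),\qquad \frac1{\phi(-x)}=1+xL'(x).$$
Together with (8), they give
$$hv=L'(\theta)-L'(-x)+\frac1\theta-\frac1{\gamma-x}=\frac{\gamma L'(x)}{\gamma-x},\qquad\text{so}\qquad \frac{v_2}{v}=\frac{m}{n\theta L'(x)}. \tag{10}$$

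Let $g(y)=m\log(1-e^{-hy})$ for $y>0$. This function is concave, with $g'(w)=\theta$ and $g''(w)=-1/v_2$. Hence
$$R(y):=g(w+y)-g(w)-\theta y\le0\qquad(y>-w).$$
Tilting $W$ by $e^{\theta W}$ gives $\tilde W=\sum_{j=1}^kU_{\theta-jh}$. Therefore
$$\mathbf E(1-q^W)^m=e^{K+g(w)-\theta w}\,\mathcal R,\qquad K=\log\mathbf Ee^{\theta W},\qquad \mathcal R=\mathbf Ee^{R(\tilde W-w)}. \tag{11}$$

Let $\ell_*=\max\{\ell(t):-x\le t\le\theta\}$. A Riemann sum with unit step differs from its integral by at most the total variation of the integrand. By (7), $\int_{-x}^\theta L''\lesssim\ell_*$ and $\int_{-x}^\theta|L'''|\lesssim\ell_*^2$. Thus
$$\mathbf E\tilde W=w+O(\ell_*),\qquad \operatorname{Var}\tilde W=v_1+O(\ell_*^2). \tag{12}$$

### 5.2 The uniform estimate

**Lemma 8.** For all $1\le k\le n-1$, we have $\mathcal R=\sqrt{v_2/v}\,(1+O(\eta))$.

*Proof for $k\le n/2$.* Since $L(\tau)-L(x)=\log(1/s)$ and $L'<1$, we have $\theta\ge\log2$.

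Let $X$ be a sum of independent exponential variables of rates $\theta+jh$, $0\le j\le m$, independent of $\tilde W$. The beta integral
$$\int_0^\infty e^{-ty}(1-e^{-hy})^m\,dy=\frac{m!\,h^m}{\prod_{j=0}^m(t+jh)}$$
shows that the density of $X$ is proportional to $e^{g(y)-\theta y}$. Consequently
$$\mathcal R=\frac{f_{X-\tilde W}(0)}{f_X(w)}.$$
We apply Lemma 7 to the numerator and to the denominator.

The largest scale in $X$ is $1/\theta$. By comparison with integrals, $\mathbf EX=w+O(1/\theta)$ and $\operatorname{Var}X=v_2+O(1/\theta^2)$. Also
$$\frac1{\theta^2v_2}=\frac1m+\frac h\theta\lesssim\eta .$$

It remains to check that $\ell_*^2\lesssim\eta v$. If $\tau\le\theta/2$, then $-x\ge\theta/2$, so $\ell_*\le2/\theta$ and the last display applies. Otherwise the interval $[-x,\theta]$ has length $\tau>1/3$. It then contains an interval of length $1/3$ on which $\ell(t)\ge\frac34\ell_*$. By (7), this gives $v_1\gtrsim\ell_*^2/h$.

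By (12) and Lemma 7,
$$f_{X-\tilde W}(0)=\frac{1+O(\eta)}{\sqrt{2\pi v}},\qquad f_X(w)=\frac{1+O(\eta)}{\sqrt{2\pi v_2}}.$$

*Proof for $k>n/2$.* By convexity, $\log(1/s)=L(\tau)-L(\tau-\theta)\ge L(0)-L(-\theta)$. Hence $\phi(-\theta)\ge s>1/2$. It follows that $\theta<2$, and then that $\theta\lesssim1-\phi(-\theta)\le m/n$.

Since $e^{hw}-1=mh/\theta$, we can write
$$R(y)=m\log\Big(1+\frac\theta m\,y\,\phi(-hy)\Big)-\theta y .$$
On the complex disc $|y|\le2\epsilon/\eta$, this function is analytic and $O(1/\eta)$. Cauchy's estimates give, for $|y|\le\epsilon/\eta$,
$$R(y)=-\beta y^2/2+\alpha y^3+O(\eta^3y^4),\qquad \beta=1/v_2\lesssim\eta,\qquad |\alpha|\lesssim\eta^2 .$$
We claim that, for all real $y>-w$,
$$e^{R(y)}=e^{-\beta y^2/2}(1+\alpha y^3)+O(\eta^3y^4+\eta^4y^6). \tag{13}$$
For $|y|\le\epsilon/\eta$, this is Taylor's theorem for the exponential on $(-\infty,0]$. For larger $|y|$, it holds because $R\le0$ and $1+|\alpha y^3|\lesssim\eta^3y^4$.

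Put $Y=\tilde W-w$. By (7), $v_1\le\min(k,1/h)\le2/\eta$. By (12), $\mathbf EY=O(1)$ and $\operatorname{Var}Y=v_1+O(1)$. The summands of $\tilde W$ are independent and lie in $[0,1]$, so $\mathbf EY^{2j}\lesssim\eta^{-j}$ for $j\le3$. Thus the error in (13), evaluated at $Y$, has expectation $O(\eta)$.

Next, the function $\Gamma(y)=y^3e^{-\beta y^2/2}$ satisfies $|\Gamma'(y)|\lesssim y^2$ and $|\Gamma'''|\lesssim1$. Centring $Y$ therefore changes $\mathbf E\Gamma(Y)$ by $O(1/\eta)$. Now replace the centred summands one at a time by normal variables of the same variance (Lindeberg's argument). The total change is bounded by a constant times the sum of the third absolute moments, which is $O(\operatorname{Var}Y)=O(1/\eta)$. The final expectation is zero because $\Gamma$ is odd. So $\alpha\,\mathbf E\Gamma(Y)=O(\eta)$.

Finally, let $\chi$ be the characteristic function of $Y$. For all real $\xi$,
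$$\operatorname{Re}\chi(\xi)=e^{-v_1\xi^2/2}+O\big(\xi^2+\xi^4/\eta+\xi^6/\eta^2\big).$$
This is trivial for $|\xi|\ge\epsilon$. For $|\xi|<\epsilon$, it follows from $|\chi|\le1$ and
$$\log\chi(\xi)=i\xi\,\mathbf EY-\tfrac12\xi^2\operatorname{Var}Y-i\kappa_3\xi^3/6+O(\xi^4/\eta),\qquad \kappa_3=O(1/\eta).$$
With $\zeta$ standard normal, we obtain
$$\mathbf Ee^{-\beta Y^2/2}=\mathbf E\operatorname{Re}\chi(\sqrt\beta\,\zeta)=(1+\beta v_1)^{-1/2}+O(\eta).$$
Here $(1+\beta v_1)^{-1/2}=\sqrt{v_2/v}$, and this is $\asymp1$ because $\beta v_1=O(1)$. ∎

### 5.3 Assembling the formula

Let $H(y)=L(\theta-hy)-L(-hy)$, so that $K=\sum_{j=1}^kH(j)$. By (7), $\int_0^k|H''|\le2h$. Also $H(k)-H(0)=-hw-L(-\tau)$. The trapezoidal rule gives
$$K=\int_0^kH-\tfrac12\big(hw+L(-\tau)\big)+O(h).$$
Combine this with (5), (11), Lemma 8 and the definition of $\omega$. Since $\omega(n)=1+O(\eta)$, we get
$$\mathbf P(S=k)=\frac{e^{\mathcal E}\sqrt{\mathcal A}}{\omega(k)\omega(m)}\,(1+O(\eta)),$$
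where
$$\mathcal E=n\log n-k\log k-m\log m-\frac{hk^2}2+\int_0^kH+g(w)-\theta w$$
and
$$\mathcal A=\frac{n}{2\pi km}\cdot\frac{e^{\tau-hw}}{\phi(-\tau)}\cdot\frac{v_2}{v}.$$
By (10), $e^{-hw}=\theta/(\gamma-x)$ and $k\phi(-\tau)=ne^{-\tau}\phi(x)$,
$$\mathcal A=\frac{e^{2\tau}}{2\pi n(\gamma-x)\phi(x)L'(x)}=\frac1{2\pi Q(k)}.$$

It remains to show that $\mathcal E=-J$. Regard $k$ as real. The partial derivatives of $\mathcal E$ in $\theta$ and $w$ vanish, by (9) and $g'(w)=\theta$. Moreover $H(k)=\log s+\tau-x$ and $1-e^{-hw}=mh/(\gamma-x)$. Thus
$$\frac{d\mathcal E}{dk}=\log\frac mk-\tau+H(k)-\log(1-e^{-hw})=-x-\log a=-J'(k).$$
At $k=k_0$ we have $x=0$, $\theta=\tau$ and $e^{-hw}=k/n$. Hence $g(w)=m\log(m/n)$, $-\theta w=k\log(k/n)$, and
$$\int_0^kH=\int_0^k\big(L(hy)-L(-hy)\big)\,dy=\frac{hk^2}2.$$
So $\mathcal E(k_0)=0=-J(k_0)$, and Theorem 1 follows. ∎

## 6. Proof of Theorem 2

Since $1/N=2/(n\gamma)+4/n+2h\ge2\eta$, Theorem 1 holds with relative error $O(1/N)$.

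Put $\kappa=\gamma/(1+\gamma)\in(0,1)$. Differentiating (1) and using (4), we find
$$\frac{dx}{dk}=\frac{1+\gamma\phi}{n\phi'},\qquad N\lambda'(k)=\frac{(1-\kappa+\kappa\phi)(\kappa+(1-\kappa)a)}{2\phi'},\qquad \frac NQ=\frac{a(1-\kappa+\kappa\phi)^2}{2\phi'}. \tag{14}$$
Here and below, $\phi$ and $\phi'$ are evaluated at $x$. The integral formula for $\phi$ gives:

- $0<\phi''\le\phi'\le\phi$ for all $x$;
- $\phi'\ge\phi/2$ for $x\ge0$;
- $\phi'\ge e^x/2$ and $\phi'\asymp\phi^2$ for $x\le0$.

Let $z(k)=e^{-|\lambda(k)|}$ on $(0,n)$, and $z=0$ elsewhere. This function is continuous. If $x\ge0$, then $N\lambda'\le a\phi/(2\phi')\le b$. If $x\le0$, then $N\lambda'\le1/(2\phi')\le1/b$. Hence
$$z\text{ is }(1/N)\text{-Lipschitz},\qquad z(k)\le\frac{\min(k,n-k)}{N}\quad(0\le k\le n). \tag{15}$$

### 6.1 The range $|\lambda(k)|\ge1$

Let $k'=k\pm1$ be the neighbour of $k$ farther from $k_0$. We claim that
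$$\frac{\mathbf P(S=k')}{\mathbf P(S=k)}=z(k)+O(1/N). \tag{16}$$

If $k'=0$, this follows from (15). If $k'=n$, the recurrence in Section 3 shows that the ratio equals $q^{n-1}/\sum_{j=1}^{n-1}(1-q^j)$. This is $\lesssim1/(n\min(\gamma,1))\le1/N$, so (15) again applies.

Now suppose $1\le k'\le n-1$. By Theorem 1, up to a factor $1+O(1/N)$, the ratio is
$$e^{J(k)-J(k')}\cdot\frac{\omega(k)\omega(n-k)}{\omega(k')\omega(n-k')}\cdot\sqrt{\frac{Q(k)}{Q(k')}} .$$
The first factor lies between $z(k')$ and $z(k)$, so it equals $z(k)+O(1/N)$. It suffices to show that each of the other two factors is bounded and equals $1+O(1/(Nz(k)))$. For the second factor, this follows from (15).

For the third factor, we first prove boundedness. Write $x'=x(k')$.

- Suppose $k>k_0$. On $0\le x<\gamma$, (14) gives $dx/dk\asymp(\gamma+1/\phi)/n\asymp(1+\gamma)/n$. So $\gamma-x\asymp(n-k)(1+\gamma)/n$, and
$$\frac{Q(k)}{Q(k')}\le e^{2h}\,\frac{\gamma-x}{\gamma-x'}\lesssim1.$$
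- Suppose $k<k_0$. Then $k\ge2$, and
$$\frac{Q(k)}{Q(k')}\le\frac{\phi'(x)}{\phi'(x')}\asymp\Big(\frac{e^{kh}-1}{e^{(k-1)h}-1}\Big)^2\lesssim1.$$

By (4) and (14), $|d\log Q/d\lambda|\le2$. Put $\Delta=|\lambda(k')-\lambda(k)|$. Using the boundedness just proved,
$$\Big|\sqrt{Q(k)/Q(k')}-1\Big|\lesssim\min(1,\Delta)\lesssim1-e^{-\Delta}=1-\frac{z(k')}{z(k)}\le\frac1{Nz(k)}.$$
This proves (16).

Let $\varrho_0,\varrho_1,\dots$ be the successive ratios of point probabilities, moving outward from $k$. Set them to $0$ beyond the support. By (15) and (16), $\varrho_i=z(k)+O((i+1)/N)$ and $\varrho_i\le1/2$. Therefore
$$\big|\varrho_0\cdots\varrho_{j-1}-z(k)^j\big|\lesssim j^22^{-j}/N.$$
Summing over $j$ gives
$$P_k=\frac{\mathbf P(S=k)}{1-z(k)}\,(1+O(1/N))=\frac{1+O(1/N)}{\omega(k)\omega(n-k)}\cdot\frac{e^{-r^2/2}}{\sqrt{2\pi}\,u}. \tag{17}$$

We compare (17) with the statement of the theorem. Since $\sqrt{2\pi}\,e^{r^2/2}\bar\Phi(r)=1/r+O(r^{-3})$, it remains to show that $u/r^3\lesssim1/N$.

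By (14), $\lambda'\asymp1/N$ when $|\lambda|\le1$. So $J\asymp|k-k_0|\asymp N$ at the two points where $|\lambda|=1$. By convexity, $r^2\gtrsim N+|k-k_0|$ throughout the present range. As $u^2\le Q$, it is enough to prove
$$Q\lesssim N+|k-k_0|.$$

If $x\ge0$, then $N/Q\ge(1-\kappa+\kappa\phi)^2/(2\phi)\gtrsim1$. Here we use $\kappa\ge1/2$ when $\gamma\ge1$, and $1\le\phi\le\phi(1)$ when $\gamma\le1$.

If $x\le0$, then $\phi/(1+\gamma\phi)\le\min(\phi,1/(1+\gamma))$ and $|x|\phi=1-e^x\le2(1-\phi)$. Hence
$$Q\lesssim n(\gamma+|x|)\Big(\frac{\phi}{1+\gamma\phi}\Big)^2\lesssim N+\frac{n(1-\phi)}{1+\gamma}\le N+\frac1h\log\frac{1+\gamma}{1+\gamma\phi}=N+k_0-k .$$
This proves Theorem 2 when $|\lambda(k)|\ge1$.

### 6.2 The range $|\lambda(k)|\le1$

We treat the upper tail. The lower tail follows by the same argument after reflecting $k$ about $k_0$.

On the interval where $|\lambda|\le3$, put
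$$y=\frac{k-k_0}{N},\qquad \psi(y)=\frac{J(k)}N,\qquad B(y)=\sqrt{N/Q(k)} .$$
There $|x|\le3$ and $|\log a|\le3$. By (4) and (14), $\psi''\asymp1$ and $B\asymp1$. For the same reason, all derivatives of $\psi$ and $B$ of any fixed order are bounded, uniformly in $n$ and $\gamma$. Also
$$\psi'=\lambda,\qquad \psi(0)=\psi'(0)=0,\qquad \psi''(0)=B(0)=1.$$
By (15), both $k$ and $n-k$ are $\gtrsim N$. So the $\omega$ factors are $1+O(1/N)$, and
$$\mathbf P(S=k)=\frac{e^{-N\psi(y)}}{\sqrt{2\pi N}}\,\big(B(y)+O(1/N)\big).$$

Define
$$\rho(y)=y\sqrt{2\psi(y)/y^2},\qquad D(y)=\frac{B(y)}{1-e^{-\psi'(y)}}-\frac1{\rho(y)}.$$
The functions $\rho(y)$ and $yD(y)$ are smooth with uniformly bounded derivatives of each fixed order, and $yD(y)$ vanishes at $0$. Hence $D$ and $D'$ are bounded. Set
$$T(k)=\bar\Phi\big(\sqrt N\rho(y)\big)+\frac{e^{-N\psi(y)}}{\sqrt{2\pi N}}\,D(y).$$
For $k\ge k_0$, this is the bracket in Theorem 2.

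For $0\le t\le1$, we have $N\psi(y+t/N)=N\psi(y)+t\lambda+O(1/N)$. Therefore
$$T(k)-T(k+1)=\frac{e^{-N\psi(y)}}{\sqrt{2\pi N}}\Big[\rho'(y)\,\frac{1-e^{-\lambda}}{\lambda}+D(y)(1-e^{-\lambda})+O(1/N)\Big].$$
Since $\rho\rho'=\lambda$, the bracket equals $B(y)+O(1/N)$. Thus
$$T(k)-T(k+1)=\mathbf P(S=k)\,(1+O(1/N)).$$

Let $k_1$ be the first integer with $\lambda(k_1)\ge2$. For $0\le\lambda(k)\le1$, telescoping gives
$$T(k)-T(k_1)=\mathbf P(k\le S<k_1)\,(1+O(1/N)).$$
By (17) and the definition of $T$, both $\mathbf P(S\ge k_1)$ and $|T(k_1)|$ are $O(N^{-1/2}e^{-J(k_1)})$. This is $O(e^{-\epsilon N})\,\mathbf P(S=k)$, because $J(k_1)-J(k)\gtrsim N$. Hence $P_k=T(k)(1+O(1/N))$. ∎

## 7. Proofs of the corollaries

*Proof of Corollary 3.* Here $\gamma=c+c^2/(2n)+O(n^{-2})$. By (3),
$$nI_\gamma(s)=nI_c(s)+\frac c2\big(s\log b-\log a-I_c(s)\big)+O(1/n).$$
Replacing $\gamma$ by $c$ in the other factors of Theorem 1 costs a factor $1+O(1/n)$, and so does dropping the $\omega$ factors. This gives the point probabilities.

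If $s$ stays away from $s_c$, then $u$ and $r$ have order $\sqrt n$. The bracket in Theorem 2 is then $e^{-J}(1+O(1/n))/(\sqrt{2\pi}\,u)$. This gives the tails. ∎

*Proof of Corollary 4.* Part (i) follows from Section 6.2. Indeed, $D$ is bounded, $\rho(y)=y+O(y^2)$, and $\bar\Phi(r)\gtrsim e^{-r^2/2}/(1+r)$.

For (ii), note that $h\sim p$, $\gamma\to\infty$ and $N\sim1/(2p)$. Put $t=kh-\log\gamma$. Equation (1) reads $\phi(x)=e^t-1/\gamma$. Uniformly for bounded $t$, we therefore have $x\to L^{-1}(t)$, $a\to1$ and $\lambda\to L^{-1}(t)$. Since $k_0h-\log\gamma\to0$ and $J'=\lambda$,
$$hJ(k)\to\int_0^yL^{-1}(t)\,dt.$$
Both $u$ and $r$ have order $\sqrt N$, so Theorem 2 gives $\log P_k=-J(k)+O(\log N)$. ∎

## 8. Proof of Theorem 5

Write $\mathbf P_c$ for the law of $G(n,c/n)$, and $\mathsf e$ for its number of edges. For every $c>0$, the probability we want equals
$$\frac{\mathbf P_c(S=k)\;\mathbf P_c(\mathsf e=M\mid S=k)}{\mathbf P_c(\mathsf e=M)}. \tag{18}$$

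**The conditional law of $\mathsf e$.** Tilting $\mathbf P_c$ by $e^{t\mathsf e}$ gives $\mathbf P_{c_t}$, where $c_t=ce^t/(1+p(e^t-1))$ and $p=c/n$. Hence
$$\mathbf E_c[e^{t\mathsf e}\mid S=k]=\big(1+p(e^t-1)\big)^{\binom n2}\,\frac{\mathbf P_{c_t}(S=k)}{\mathbf P_c(S=k)}.$$
For bounded $t$, we have $c_t=ce^t+O(|t|/n)$. Corollary 3 now gives, locally uniformly in $(c,s,t)$,
$$\log\mathbf E_c[e^{t\mathsf e}\mid S=k]=n\big[F_s(\log c+t)-F_s(\log c)\big]+O(|t|+1/n). \tag{19}$$

The event that the algorithm outputs a given set depends only on the pairs meeting that set. So, given $S=k$, we can write $\mathsf e=\mathsf e_1+\mathsf e_2$ with independent summands. Here $\mathsf e_1\sim\operatorname{Bin}(\binom{n-k}2,p)$ counts the edges between rejected vertices.

**The choice of $c$.** Fix $s\in(0,1)$ and let $k/n\to s$. By (19) and this decomposition, $F_s(t)-(1-s)^2e^t/2$ is a limit of convex functions. Thus
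$$F_s''(t)\ge(1-s)^2e^t/2.$$

Next, run the algorithm by testing each vertex against the accepted vertices and stopping at the first edge found. This determines $S$, exposes exactly $n-S$ edges, and leaves all untested pairs independent. Therefore
$$n-k\le\mathbf E_c[\mathsf e\mid S=k]\le n-k+cn/2 .$$
Derivatives of convex functions converge when the limit is differentiable. So (19) yields
$$1-s\le F_s'(\log c)\le1-s+c/2.$$

It follows that $F_s'$ is an increasing bijection from $\mathbb R$ onto $(1-s,\infty)$. With $t=\log c$, the expression in the definition of $\tilde I_d(s)$ is $td/2-F_s(t)$ plus a constant. Its unique maximiser solves $F_s'(\log c)=d/2$. We use this $c$ in (18), with $s=k/n$ and $d=2M/n$. It converges to a limit in $(0,\infty)$.

**The local limit.** Take $t=\xi/\sqrt n$ in (19). Given $S=k$, the moment generating function of $(\mathsf e-M)/\sqrt n$ converges to that of a centred normal law with variance $\lim F_s''(\log c)$. Dividing by the contribution of $\mathsf e_1$ shows that $(\mathsf e_2+\mathbf E\mathsf e_1-M)/\sqrt n$ also has a centred normal limit, possibly degenerate.

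The de Moivre–Laplace local theorem for $\mathsf e_1$ has uniform additive error $o(n^{-1/2})$. Averaging it over $\mathsf e_2$ gives
$$\mathbf P_c(\mathsf e=M\mid S=k)\sim\big(2\pi nF_s''(\log c)\big)^{-1/2}.$$
By Stirling's formula,
$$\mathbf P_c(\mathsf e=M)\sim\frac1{\sqrt{\pi dn}}\exp\Big\{-\frac n2\Big(c-d+d\log\frac dc\Big)+\frac{c-d}2-\frac{(c-d)^2}4\Big\}.$$
Substituting these estimates and Corollary 3 into (18) proves the asymptotic formula.

**Strictness.** The choice $c=d$ in the supremum gives $I_d(s)$, and it is the maximiser only if $\partial_cI$ vanishes at $(d,s)$. So it suffices to show that $\partial_cI_c(s)\ne0$ for $s\ne s_c$.

Fix $c$ and put $\tau=cs$. By (3), $c\,\partial_cI$ vanishes at $\lambda=0$. By (3) and (4),
$$\frac{d}{d\lambda}\big(c\,\partial_cI\big)=s-\frac1{1+c-x}.$$
Since $s=\phi(x)/\phi(\tau)$, this is positive if and only if $(1-x)\phi(x)>(1-\tau)\phi(\tau)$. The function $(1-t)\phi(t)$ exceeds $1$ for $t<0$ and equals $1$ at $t=0$. For $t\ge0$ its derivative is $\phi'(t)-e^t<0$. As $x<\tau$ and $\tau>0$, the inequality holds. Thus $\partial_cI$ has the sign of $s-s_c$. ∎

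**Remark.** Let $G\sim G(n,d/n)$, and run the algorithm in a uniformly random order. Suppose $k/n\to s\in(0,1)$ with $s>1-d/2$ and $s\ne s_d$. Apply Markov's inequality conditionally on $\mathsf e$. By Theorem 5, with high probability
$$\mathbf P(S=k\mid G)\le e^{-n\tilde I_d(s)+o(n)}.$$
So on a typical graph these deviations are exponentially less likely than the averaged probability in (2).
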